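\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\der}{\partial}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Top}{\mathrm{top}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasi-exponentials and Bethe algebras of arbitrary matrices]
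{Spaces of quasi-exponentials and Bethe algebras of arbitrary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe algebra $\B_K$ of the $\gl_N$ Gaudin model, for an arbitrary
matrix $K$, on tensor products of irreducible polynomial modules. Call $K$
admissible if, for each eigenvalue, its nilpotent part has rank at most one or
is a single Jordan block. For admissible $K$ we identify the image of $\B_K$ with
the algebra of functions on an explicit scheme supported on an intersection of
Schubert cycles of quasi-exponentials. Each multiplicity space for the reductive
centralizer of $K$ is the coregular representation of an explicit quotient of
that algebra. We prove that the latter property fails for every other $K$. For
every $K$ we construct a perfectly integrable direct summand carrying the whole
spectrum. We also show that the description by differential operators cannot be
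extended to all $K$: it fails for square-zero matrices of rank at least $30$.
\end{abstract}

\maketitle

\section{Introduction}
Mukhin, Tarasov and Varchenko \cite[Theorem 6.12]{MTV1} described the Bethe algebra
of the $\gl_N$ Gaudin model twisted by a diagonal matrix $K$ with distinct entries.
Let $M$ be a tensor product of irreducible polynomial evaluation modules. On a
weight subspace of $M$, the Bethe algebra is the algebra of functions on an
intersection of Schubert cycles of quasi-exponentials, and the subspace is its
coregular representation. Here we find all matrices $K$ for which such a
description holds.

To any $K$ we attach a finite-dimensional algebra $\Oo_K$ of functions on a scheme
of differential operators with quasi-exponential kernel. The Jordan form of $K$
enters through linear conditions at infinity. There is an epimorphism $\tau_K$
from $\Oo_K$ onto the Bethe algebra $\B_K(M)$ of $M$. The role of weight subspaces
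is played by the multiplicity spaces for the reductive part $Q$ of the centralizer
of $K$.

We call $K$ \emph{admissible} if on each generalized eigenspace its nilpotent part
has rank at most one or is a single Jordan block. For admissible $K$ we prove that
$\tau_K$ is an isomorphism, that $\B_K(M)$ is Frobenius, and that each multiplicity
space is the coregular representation of an explicit quotient of $\Oo_K$.
Admissibility is necessary. For any other $K$, some multiplicity space is neither
regular nor coregular, and some $\B_K(M)$ is not Frobenius.

With no assumption on $K$, we construct a direct summand of $M$ that contains
every eigenvalue and is the coregular representation of a Frobenius algebra. This
is a corrected form, for $\gl_N$, of a conjecture of Lu \cite[Section 2.7]{L}.

One might still expect $\tau_K$ to be an isomorphism for all $K$. We disprove this
for every $K$ having at least $30$ nontrivial Jordan blocks with a common
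eigenvalue. For the remaining non-admissible matrices we do not determine whether
$\tau_K$ is injective.

\medskip
The paper is organized as follows. Section~\ref{s:bethe} introduces the Bethe
algebra and Section~\ref{s:O} the algebra $\Oo_K$. In Section~\ref{s:filt} we
compare them by means of filtrations. The positive results,
Theorems~\ref{t:all} and~\ref{t:adm}, are proved in Section~\ref{s:iso}. The
negative ones, Theorems~\ref{t:sharp} and~\ref{t:drop}, are proved in
Section~\ref{s:neg}. Section~\ref{s:app} contains applications.

\medskip
Two classes of matrices were treated before. For regular $K$, cyclicity and the
annihilator were obtained by Feigin, Frenkel and Rybnikov \cite{FFR}, and we rely
on their work. For $K=0$ see \cite{MTV3}, \cite{R}. For diagonalizable $K$,
cyclicity of the space of singular vectors is \cite[Theorem 11.2]{HKRW}. The idea
of deducing cyclicity from the regular case by a filtration is due to Rybnikov
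\cite{R}. Our decomposition of $M$ generalizes the deformed isotypical components
of \cite{MTV4}, where $N=2$. Our conditions at infinity are analogous to the choice
of generators of shift of argument subalgebras in \cite{FM}.

\section{Bethe algebra}\label{s:bethe}
\subsection{Notation}
Let $V=\C^N$ and $K\in\End V$. Write $V=\bigoplus_aV_a$ for the decomposition into
generalized eigenspaces, and $K=S+\sum_a\xi_a$, where $S$ is diagonalizable and
$\xi_a\in\End V_a$ is nilpotent. Let $m^a_1\ge m^a_2\ge\cdots$ be the sizes of the
Jordan blocks of $\xi_a$. Put
\[
N_a=\dim V_a,\qquad \chi(x)=\det(x-K),\qquad c_a=\prod_{a'\ne a}(a-a')^{N_{a'}}.
\]
We call $K$ \emph{regular} if each $\xi_a$ is a single block.

Fix a Jordan basis. It identifies $V_a$ with $\bigoplus_mJ_m\otimes W_{a,m}$, where
$J_m$ is a block of size $m$. Set $Q=\prod_{a,m}GL(W_{a,m})$, and let $T\subset Q$
be the torus that rescales each block. The \emph{standard grading} of $V$ assigns
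the degrees $0,1,2,\dots$ to the vectors $v,\xi_av,\xi_a^2v,\dots$ of each Jordan
chain. It is preserved by $Q$.

Let $L_\la=L_\la(V)$ be the irreducible module whose highest weight is a partition
$\la$. Fix distinct points $b_1,\dots,b_k$ and the tensor product
$M=\bigotimes_sL_{\la^{(s)}}(b_s)$ of evaluation modules. For a collection
$\bmu=(\mu^a)$ of partitions, $\mu^a$ having at most $N_a$ parts, put
$L_\bmu=\bigotimes_aL_{\mu^a}(V_a)$ and $l^a_i=\mu^a_i+N_a-i$. Under
$\prod_aGL(V_a)$ we have
\[
M=\bigoplus_\bmu M^{\sing}_\bmu\otimes L_\bmu .
\]

A finite-dimensional commutative algebra is \emph{Frobenius} if each local summand
has one-dimensional socle. Equivalently, its regular and coregular representations
are isomorphic. Finite-dimensional complete intersections are Frobenius, and so are
tensor products of Frobenius algebras. Following \cite{L}, a module is
\emph{perfectly integrable} if it is the regular representation of a Frobenius
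quotient of the acting algebra. This holds if and only if it is cyclic and all its
eigenspaces are one-dimensional.

\subsection{Universal differential operator}
Let $e_{ij}(u)=\sum_se_{ij}^{(s)}/(u-b_s)$ and $\der=d/du$. The operator
\[
\D^K=\rdet\bigl(\delta_{ij}\der-K_{ij}-e_{ji}(u)\bigr)
\]
has the form
\begin{equation}\label{e:D}
\D=\chi(\der)+\sum_{s=1}^k\ \sum_{j\ge1,\ p\ge0,\ j+p\le N}
y^s_{jp}\,(u-b_s)^{-j}\der^{\,p}.
\end{equation}
The \emph{Bethe algebra} $\B_K(M)\subset\End M$ is the unital algebra generated by
the $y^s_{jp}$. It is commutative, and $g\D^Kg^{-1}=\D^{gKg^{-1}}$ for $g\in GL(V)$,
see \cite{CT}, \cite{MTV2}. In particular, it commutes with $Q$. We use two further
known results.

\begin{thm}[{\cite[Theorem 7.1 and proof of Corollary 7.4]{MTV1}}]\label{t:mtv}
Let $K$ be diagonal with distinct real entries and let the $b_s$ be real. Then
$\B_K(M)$ is diagonalizable. On each eigenvector, $\D^K$ becomes a scalar operator
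having holomorphic solutions that vanish at $b_s$ to the orders
$\la^{(s)}_i+N-i$, $i=1,\dots,N$.
\end{thm}

\begin{thm}[{\cite[Corollary 5]{FFR}}]\label{t:ffr}
If $K$ is regular, then $M$ is a cyclic $\B_K(M)$-module.
\end{thm}

The first theorem is stated in \cite{MTV1} for dominant weights. The other weights
are reached by permuting the entries of $K$. The algebra used in \cite{FFR} is
identified with the one above in \cite{CM}.

\subsection{Expansion at infinity}
For an operator \eqref{e:D} and an eigenvalue $a$ write
\[
\D=\sum_{j\ge0}u^{-j}P_j(\der),\qquad P_j(x)=\sum_pP^a_{jp}\,(x-a)^p .
\]
The \emph{weight} of $P^a_{jp}$ is $N_a-j-p$. Put
\[
q^a_h(\al)=\sum_{j+p=N_a-h}P^a_{jp}\,\al(\al-1)\cdots(\al-p+1).
\]
Then $\deg q_h^a\le N_a-h$, the coefficient of $\al^{N_a}$ in $q^a_0$ is $c_a$, and
\begin{equation}\label{e:act}
\D\,(e^{au}u^\al)=e^{au}\sum_{h\le N_a}q^a_h(\al)\,u^{\al+h-N_a}.
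\end{equation}
For $\D=\D^K$, the polynomial $-P_1(x)$ is the action of the adjugate matrix of
$x-K$. Hence $\B_K(M)$ contains the Lie algebra action of every polynomial in $K$.

For $\xi\in\gl_d$ define $y_{jp}(\xi)\in U(\gl_d)$ by
\[
\rdet\bigl(\delta_{il}\der-\xi_{il}-e_{li}/u\bigr)
=\sum_{j,p}y_{jp}(\xi)\,u^{-j}\der^{\,p}.
\]
The map $\xi\mapsto y_{jp}(\xi)$ is equivariant and homogeneous of degree $d-j-p$.
For nilpotent $\xi$ let $\A_\xi(\mu)=\B_\xi(L_\mu(0))$. This is a graded local
algebra, its generator $y_{jp}(\xi)$ having standard degree $d-j-p$.

\begin{lem}\label{l:lead}
Let $K(t)$ be obtained from $K$ by replacing $\xi_a$ with $t\xi_a$. If
$h=N_a-j-p\ge0$, then the coefficient $P^a_{jp}$ of $\D^{K(t)}$ equals
$c_at^h\,y_{jp}(\xi_a)+O(t^{h+1})$. Here $\gl(V_a)$ acts on $M$ diagonally.
\end{lem}
\begin{proof}
The substitution $u\mapsto u/t$, $\der\mapsto a+t\der$ turns $\D^{K(t)}$ into
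$\sum t^{j+p}P^a_{jp}u^{-j}\der^p$. The rows of the determinant belonging to $V_a$
become divisible by $t$. At $t=0$ the other rows are those of $a-K$, and they
vanish in the columns belonging to $V_a$. So the determinant equals
$c_at^{N_a}\sum y_{jp}(\xi_a)u^{-j}\der^p+O(t^{N_a+1})$.
\end{proof}

\section{Spaces of quasi-exponentials and algebra $\Oo_K$}\label{s:O}
\subsection{Algebra $\Oo_K$}
Let $\D$ be an operator \eqref{e:D} over a commutative algebra $R$. Let $b$ be one
of the points $b_s$, let $v=u-b$, and put $l_i=\la_i+N-i$. We say that $\D$ has
\emph{type $\la$ at $b$} if for each $i$ it has a solution in
$v^{l_i}+v^{l_i+1}R[[v]]$.

This is a system of polynomial equations. Write
$v^N\D=\sum_{h\ge0}v^hq_h(v\der)$. There are $N$ equations
$q_0(\al)=\prod_i(\al-l_i)$. Next, solve recursively for the series starting with
$v^{l_j}$, taking its coefficients of $v^{l_i}$, $i<j$, to be zero. The obstructions
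$\rho_{ij}$ met at the powers $v^{l_i}$ must vanish. If the coefficients of $q_h$
are given degree $h$, then $\rho_{ij}$ is homogeneous of degree $l_i-l_j$.

Define $\Oo_K$ as the quotient of the polynomial algebra $\C[y^s_{jp}]$ by the
conditions that $\D$ has type $\la^{(s)}$ at $b_s$ for all $s$, and by the relations
\begin{equation}\label{e:inf}
P^a_{jp}=0\qquad\text{for}\quad p<m^a_{j+1}+m^a_{j+2}+\cdots .
\end{equation}
For nilpotent $\xi\in\gl_d$, let $\Oo_\xi(\mu)$ be this algebra for $K=\xi$ and
$M=L_\mu(0)$. It is graded by weight.

For regular $K$ the relations \eqref{e:inf} hold automatically. For $K=S$ they say
that all $P^a_{jp}$ of positive weight vanish. So for any regular $\tilde K$ with
characteristic polynomial $\chi$ we have epimorphisms
$\Oo_{\tilde K}\to\Oo_K\to\Oo_S$.

We shall use the following family of matrices $K(z)$. In each Jordan block of size
$m$ and eigenvalue $a$, replace the diagonal with $a+z_{a1},\dots,a+z_{am}$. For
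generic $z$ the matrix $K(z)$ is diagonalizable, and $a+z_{ar}$ has multiplicity
$n_{ar}=\#\{i: m^a_i\ge r\}$.

\begin{prop}\label{p:tau}
Sending each $y^s_{jp}$ to the corresponding coefficient of $\D^K$ defines an
epimorphism $\tau_K:\Oo_K\to\B_K(M)$.
\end{prop}
\begin{proof}
The type conditions hold for the pairs $(K,b)$ of Theorem~\ref{t:mtv} and their
conjugates. These pairs are Zariski dense, so the conditions always hold.

For a diagonalizable matrix, Lemma~\ref{l:lead} shows that the coefficients of
positive weight vanish. Hence, for $K(z)$ with generic $z$, the polynomial $P_j(x)$
is divisible by
\begin{equation}\label{e:div}
\prod_r(x-a-z_{ar})^{\max(n_{ar}-j,\,0)}.
\end{equation}
Divisibility by a monic polynomial is a closed condition. At $z=0$ it gives
\eqref{e:inf}.
\end{proof}

\subsection{Spaces of quasi-exponentials}
We use Halphen's theorem in the form \cite[Theorem 2.4]{GUW}. Let $A(u)$ be a
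rational matrix bounded at infinity, and suppose that $Y'=AY$ has a meromorphic
fundamental matrix. Then it has a fundamental matrix
$Y_0(u)\exp(u\operatorname{diag}(a_1,a_2,\dots))$, where $Y_0$ is rational and the
$a_i$ are the eigenvalues of $A(\infty)$.

\begin{lem}\label{l:qe}
Let $R$ be a finite-dimensional local quotient of $\Oo_K$, with maximal ideal
$\mathfrak m$. The $R$-valued solutions of $\D$ form a module
$\bigoplus_ae^{au}U_a$, where $U_a\subset R[u]$ is free of rank $N_a$. Moreover,
there is $\bmu$ with the following properties.
\begin{enumerate}
\item[(i)] The module $U_a$ has a basis $f_1,\dots,f_{N_a}$ such that $f_i$ has
degree $l^a_i$ modulo $\mathfrak m$, and the coefficient of $u^{l^a_j}$ in $f_i$ is
$\delta_{ij}$.
\item[(ii)] Modulo $\mathfrak m$, all $P^a_{jp}$ of positive weight vanish, and
$q^a_0(\al)=c_a\prod_i(\al-l^a_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
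Regard $\D f=0$ as a first order system of size $N\dim R$ over $\C$. Formal
solutions at a regular singular point converge, so the type conditions imply that
all solutions are entire. Halphen's theorem gives the decomposition, with
$\dim_\C U_a=N_a\dim R$. Initial values at an ordinary point show that the module of
solutions is free, and that its reduction modulo $\mathfrak m$ is the space of
solutions of the reduced operator. The direct summand $U_a$ is therefore free.
Lifting a basis in echelon form and normalizing it gives (i).

Now work modulo $\mathfrak m$, and let $h\ge0$ be maximal with $q^a_h\ne0$. By
\eqref{e:act}, the polynomial $q^a_h$ has the $N_a$ roots $l^a_i$. Its degree is at
most $N_a-h$, so $h=0$. This proves (ii).
\end{proof}

Thus a complex point of $\Oo_K$ is a space of quasi-exponentials
$\bigoplus_ae^{au}U_a$ with $\dim U_a=N_a$. It lies in the Schubert cell of type
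$\la^{(s)}$ at each $b_s$, and its Wronskian has no other zeros. Conversely, the
monic operator annihilating such a space is a product of first order factors, each
tending to some $\der-a$ at infinity. So it has the form \eqref{e:D}, and it
satisfies \eqref{e:inf} by the argument for (ii). Hence the points of $\Oo_K$ form
an intersection of Schubert cycles that depends on $K$ only through $\chi$.

The next statement is from \cite{FFR}. We repeat the argument in our setting.

\begin{prop}\label{p:reg}
If $K$ is regular, then $\Oo_K$ is Frobenius and $M$ is its regular representation.
\end{prop}
\begin{proof}
First let $K=\xi$ be nilpotent and $M=L_\la(0)$. After the variables of weight zero
are eliminated, there remain $N-h$ variables of each weight $h=1,\dots,N-1$ and the
equations $\rho_{ij}=0$. By Lemma~\ref{l:qe}(ii), their only solution is the origin.
So $\Oo_\xi(\la)$ is a complete intersection of dimension
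$\prod_{i<j}(l_i-l_j)/(j-i)=\dim L_\la$.

In general, give $y^s_{jp}$ degree $N-j-p$. In the expansion of $\D$ at $b_s$, the
contributions of $\chi$ and of the other poles to $q_h$, $h>0$, have degree less
than $h$. So the leading terms of the equations at $b_s$ are the equations of
$\Oo_\xi(\la^{(s)})$. Thus $\dim\Oo_K\le\dim M$. By Theorem~\ref{t:ffr}, the module
$M$ is free of rank one over $\Oo_K$. The numbers of variables and equations are
equal, so $\Oo_K$ is Frobenius.
\end{proof}

Consequently $\Oo_K$ is finite-dimensional for every $K$. Grouping its local
summands according to $\bmu$, we obtain decompositions
\[
\Oo_K=\bigoplus_\bmu\Oo_{K,\bmu},\qquad M=\bigoplus_\bmu M_K(\bmu).
\]

\section{Filtrations}\label{s:filt}
\subsection{Filtration on $\Oo_K$}
For $h>0$, let $F^h\subset\Oo_K$ be the ideal generated by those products of
elements $P^a_{jp}$ of positive weight whose total weight is at least $h$. For
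$h\le0$ put $F^h=\Oo_K$. By Lemma~\ref{l:qe}(ii), $F^h=0$ for large $h$. We have
$\Oo_K/F^1=\Oo_S$. Set
\[
\RR_\bmu=\Oo_{S,\bmu}\otimes\bigotimes_a\Oo_{\xi_a}(\mu^a).
\]

\begin{prop}\label{p:grO}
There is an epimorphism $\RR_\bmu\to\gr\Oo_{K,\bmu}$ which is the identity on
$\Oo_{S,\bmu}$ and sends the generator $y_{jp}$ of $\Oo_{\xi_a}(\mu^a)$ to the class
of $P^a_{jp}/c_a$ in degree $N_a-j-p$.
\end{prop}
\begin{proof}
Let $R$ be a local summand of $\Oo_{K,\bmu}$. Fix $a$ and omit it from $q^a_h$ and
$l^a_i$. Let $f_i=\sum_r\phi_ru^r$ be as in Lemma~\ref{l:qe}. By \eqref{e:act},
\begin{equation}\label{e:rec}
\sum_hq_h(r-h)\,\phi_{r-h}=0\qquad\text{for all }r,
\end{equation}
and the coefficients of $q_h$ lie in $F^h$.

We claim that $\phi_r\in F^{r-l_i}$. Let $w\ge0$ be minimal such that
$\phi_r\in F^{r-l_i-w}$ for all $r$, and suppose that $w>0$. Take the least $r$ with
$\phi_r\notin F^{r-l_i-w+1}$. By the normalization of $f_i$, this $r$ is none of the
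$l_j$, so $q_0(r)$ is invertible. The terms of \eqref{e:rec} with $h>0$ lie in
$F^{r-l_i-w+1}$ by the choice of $r$. The terms with $h<0$ lie there by the choice
of $w$. Hence so does $\phi_r$, a contradiction.

For $r\ge l_i$ let $\bar\phi_r$ be the class of $\phi_r$ in $\gr^{r-l_i}R$. In this
degree only the terms of \eqref{e:rec} with $0\le h\le r-l_i$ survive. Therefore
$\sum_{r\ge l_i}\bar\phi_ru^r$ is a solution of the operator
\[
c_a^{-1}\sum_{j+p\le N_a}\bar P^a_{jp}\,u^{-j}\der^{\,p}
\]
over $\gr R$. This operator thus has type $\mu^a$ at $0$. It also satisfies
\eqref{e:inf}, so it defines a homomorphism $\Oo_{\xi_a}(\mu^a)\to\gr R$. Finally,
$\gr\Oo_{K,\bmu}$ is generated by $\Oo_{S,\bmu}$ and the classes of the $P^a_{jp}$
of positive weight.
\end{proof}

\subsection{Filtration on $M$}
Filter $M$ by the sums of the components of standard degree at least $r$. Let
$\pi_\bmu$ be the projection of $M$ onto $M^{\sing}_\bmu\otimes L_\bmu$.

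\begin{prop}\label{p:grM}
The ideal $F^h$ raises this filtration by $h$, and
$\gr M_K(\bmu)=M^{\sing}_\bmu\otimes L_\bmu$ as $Q$-modules. The algebra $\RR_\bmu$
acts on this space as follows: $\Oo_{S,\bmu}$ acts on $M^{\sing}_\bmu$ through
$\tau_S$, and $\Oo_{\xi_a}(\mu^a)$ acts on $L_{\mu^a}$ through $\tau_{\xi_a}$.
\end{prop}
\begin{proof}
Conjugation by the operator acting as $t^r$ in degree $r$ sends $K$ to
$S+t\sum_a\xi_a$. So the component of degree $r$ of a coefficient of $\D^K$ is the
coefficient of $t^r$ for that matrix. Therefore $\tau_K(x)$ equals $\tau_S(x)$ plus
terms of positive degree. By Lemma~\ref{l:lead}, if $P^a_{jp}$ has weight $h\ge0$,
then $\tau_K(P^a_{jp})$ equals $c_ay_{jp}(\xi_a)$ plus terms of degree greater
than $h$.

It remains to see that $M_S(\bmu)=M^{\sing}_\bmu\otimes L_\bmu$. By
Lemma~\ref{l:lead} and by Proposition~\ref{p:tau} for $L_{\mu^a}(0)$, the element
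$\tau_S(q^a_0(\al))$ acts on $M^{\sing}_\bmu\otimes L_\bmu$ as
$c_a\prod_i(\al-l^a_i)$. Now compare with Lemma~\ref{l:qe}(ii). Thus the idempotent
that projects onto $M_K(\bmu)$ equals $\pi_\bmu$ plus terms of positive degree.
\end{proof}

\section{Isomorphisms}\label{s:iso}
\subsection{Arbitrary matrices}
Cut each $\mu^a$, padded with zeros, into consecutive pieces of lengths
$m^a_1,m^a_2,\dots$. The sums of these pieces form a weight $\omega(\bmu)$ of $T$.
Let $M^{\Top}_\bmu\subset M_K(\bmu)$ be the subspace of that weight, and put
$M^{\Top}=\bigoplus_\bmu M^{\Top}_\bmu$. This is a direct summand of the
$\B_K(M)$-module $M$. It equals $M$ for regular $K$, and it is the space of
$Q$-singular vectors for diagonalizable $K$.

\begin{thm}\label{t:all}
Let $K$ be arbitrary.
\begin{enumerate}
\item[(i)] The module $M^{\Top}$ is perfectly integrable.
\item[(ii)] The algebra $\Oo_{S,\bmu}$ is Frobenius, $M^{\sing}_\bmu$ is its regular
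representation, and $\gr M_K(\bmu)\simeq\Oo_{S,\bmu}\otimes L_\bmu$.
\item[(iii)] Every point of $\Oo_K$ is an eigenvalue on $M^{\Top}$. In particular,
the kernel of $\tau_K$ is nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Use a second grading of $V$, in which the $i$-th Jordan block of each $V_a$ has
degree $i$. By Proposition~\ref{p:grM}, the $T$-weights of $M_K(\bmu)$ are weights of
$L_\bmu$. For each $a$, their partial sums do not exceed those of $\omega(\bmu)$. So
$M^{\Top}_\bmu$ is the component of $M_K(\bmu)$ of lowest degree.

Let $\eta$ send the last vector of the $i$-th chain in each $V_a$ to the first
vector of the $(i+1)$-st chain. Then $\tilde K=K+\eta$ is regular, $K$ has degree
$0$, and $\eta$ has degree $1$. As in Proposition~\ref{p:grM}, the module
$M_{\tilde K}(\bmu)$ has a decreasing filtration whose associated graded module is
$M_K(\bmu)$. Hence $M^{\Top}_\bmu$ is a quotient of $M_{\tilde K}(\bmu)$, and is
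cyclic by Proposition~\ref{p:reg}.

Now join the chains in the opposite order. Then $\eta$ has degree $-1$, the
filtration is increasing, and $M^{\Top}_\bmu$ is isomorphic to a submodule of
$M_{\tilde K}(\bmu)$. So its eigenspaces are one-dimensional, again by
Proposition~\ref{p:reg}. Different $\bmu$ have different eigenvalues, and (i)
follows.

(ii) Apply Proposition~\ref{p:grM} to a regular $\tilde K$ with diagonalizable part
$S$. By Theorem~\ref{t:ffr}, the graded module $L_\bmu$ is generated by its line of
lowest degree. Therefore $F^1M_{\tilde K}(\bmu)$ is the first proper term of the
filtration on $M_{\tilde K}(\bmu)$, and
\[
M^{\sing}_\bmu\simeq M_{\tilde K}(\bmu)/F^1M_{\tilde K}(\bmu)
\simeq\Oo_{\tilde K,\bmu}/F^1=\Oo_{S,\bmu}.
\]
This algebra is Frobenius by (i) for the matrix $S$. The last claim now follows from
Proposition~\ref{p:grM}.

(iii) This follows from (ii), since $\omega(\bmu)$ is a weight of $L_\bmu$.
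\end{proof}

\subsection{Nilpotent matrices of rank one}
Let $d\ge3$ and $\xi=e_{d,d-1}\in\gl_d$, so that $Q=GL_{d-2}\times\C^\times$. By
\eqref{e:inf}, the algebra $\Oo_\xi(\mu)$ is generated by the coefficients of the
single polynomial $q=q_1$, whose degree is at most $d-2$.

Let $\nu$ be the highest weight of a $GL_{d-2}$-submodule of $L_\mu$. With the
conventions $\nu_0=\infty$ and $\nu_{d-1}=0$, define for $i=1,\dots,d-1$ the sets of
integers
\[
I_i(\mu,\nu)=\{\,r+d-1-i\ :\ \max(\mu_{i+1},\nu_i)\le r\le\min(\mu_i,\nu_{i-1})\,\}.
\]
They are nonempty and pairwise disjoint. Let $A_{\mu,\nu}$ be the algebra generated
by the $d-1$ coefficients of a polynomial $q$ of degree at most $d-2$, with the
relations
\begin{equation}\label{e:box}
\prod_{\al\in I_i(\mu,\nu)}q(\al)=0,\qquad i=1,\dots,d-1.
\end{equation}
A nonzero $q$ cannot have $d-1$ roots. So $A_{\mu,\nu}$ is a complete intersection
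of dimension $\prod_i|I_i|$.

\begin{lem}\label{l:one}
The space $\Hom_{GL_{d-2}}(L_\nu,L_\mu)$ is the regular representation of
$A_{\mu,\nu}$. For $\nu^\circ=(\mu_2,\dots,\mu_{d-1})$ we have
$\Oo_\xi(\mu)=A_{\mu,\nu^\circ}$.
\end{lem}
\begin{proof}
The expression $\varphi(X)=\sum_{j+p=d-1}y_{jp}(X)\,\al(\al-1)\cdots(\al-p+1)$ is
linear and equivariant in $X\in\gl_d$, and $\varphi(\xi)=q(\al)$. Apply
Lemma~\ref{l:lead} to the eigenvalue $0$ of $e_{dd}$. It gives
$\varphi(e_{dd})=-Z(\al)$, where $Z(\al)$ acts on a $\gl_{d-1}$-submodule of highest
weight $\kappa$ as $\prod_i(\al-x_i)$, with $x_i=\kappa_i+d-1-i$. Since
$[\xi,e_{dd}]=-\xi$, we get $q(\al)=[\xi,Z(\al)]$.

The multiplicity space has a Gelfand--Tsetlin basis $w_x$, indexed by
$x\in I_1\times\dots\times I_{d-1}$. In this basis
$\xi w_x=\sum_i\gamma_i(x)w_{x-\epsilon_i}$, where $\gamma_i(x)\ne0$ if
$x_i-1\in I_i$, and the $i$-th term is absent otherwise \cite[Section 2]{Mo}. Hence
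\[
q(\al)\,w_x=-\sum_i\gamma_i(x)\prod_{j\ne i}(\al-x_j)\;w_{x-\epsilon_i}.
\]
So $q(x_i)w_x$ is a nonzero multiple of $w_{x-\epsilon_i}$ if $x_i-1\in I_i$, and is
zero otherwise. The vector $w_x$ with all $x_i$ maximal is therefore cyclic, and it
is killed by the products \eqref{e:box}. Comparing dimensions proves the first
claim.

For $\nu=\nu^\circ$ we have $I_i=\{l_{i+1},\dots,l_i-1\}$, where $l_i=\mu_i+d-i$. The
recursion defining the obstructions has two terms, so $\rho_{i,i+1}$ is a nonzero
multiple of the $i$-th product \eqref{e:box}. Thus $\Oo_\xi(\mu)$ is a quotient of
$A_{\mu,\nu^\circ}$. The two algebras coincide by the first claim.
\end{proof}

\subsection{Admissible matrices}
Let $K$ be admissible, and let $E$ be an irreducible $Q$-module. Call an eigenvalue
$a$ \emph{special} if $\xi_a$ has rank one and $N_a\ge3$. For special $a$, let
$\nu^a$ be the highest weight of $E$ with respect to the factor $GL_{N_a-2}$ of $Q$.
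If $E$ occurs in $L_\bmu$, define $\Oo^E_{K,\bmu}$ as the quotient of
$\Oo_{K,\bmu}$ by the relations
\begin{equation}\label{e:E}
\prod_{\al\in I_i(\mu^a,\nu^a)}q^a_1(\al)=0,\qquad a\text{ special},\quad
i=1,\dots,N_a-1.
\end{equation}
Let $\Oo^E_K$ be the direct sum of these algebras over all such $\bmu$.

\begin{thm}\label{t:adm}
Let $K$ be admissible.
\begin{enumerate}
\item[(i)] The algebra $\Oo^E_K$ is Frobenius, and $\tau_K$ identifies it with the
image of $\B_K(M)$ in $\End\Hom_Q(E,M)$. The module $\Hom_Q(E,M)$ is isomorphic to
both its regular and its coregular representation.
\item[(ii)] The map $\tau_K:\Oo_K\to\B_K(M)$ is an isomorphism of Frobenius
algebras, and $\gr\Oo_{K,\bmu}\simeq\RR_\bmu$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $H=\Hom_Q(E,M_K(\bmu))$. By Proposition~\ref{p:grM}, $H=0$ unless $E$ occurs in
$L_\bmu$. Assume that it does.

We first check that \eqref{e:E} holds on $H$. For special $a$, the matrix $\xi_a$
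has a single nonzero entry. So the operator $\D^{K(t)}$ of Lemma~\ref{l:lead} has
degree at most one in $t$, and the error term in that lemma vanishes for $h=1$.
Therefore $q_1^a(\al)$ acts on $M$ exactly as $c_aq(\al)$, where the coefficients of
$q$ lie in the diagonal $U(\gl(V_a))$. Consequently the map
\[
\pi_\bmu:M_K(\bmu)\to M^{\sing}_\bmu\otimes L_\bmu
\]
commutes with $Q$ and with $q^a_1(\al)$. It is bijective, since its associated
graded map is the identity. Now \eqref{e:E} follows from Lemma~\ref{l:one}.

Let $\RR^E_\bmu$ be obtained from $\RR_\bmu$ by replacing $\Oo_{\xi_a}(\mu^a)$ with
its quotient $A_{\mu^a,\nu^a}$ for each special $a$. Proposition~\ref{p:grO} gives
an epimorphism $\RR^E_\bmu\to\gr\Oo^E_{K,\bmu}$. By Proposition~\ref{p:grM},
\[
\gr H=M^{\sing}_\bmu\otimes\Hom_Q(E,L_\bmu).
\]
This is a free $\RR^E_\bmu$-module of rank one, as we check factor by factor.
\begin{itemize}
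\item For $M^{\sing}_\bmu$, use Theorem~\ref{t:all}(ii).
\item If $\xi_a=0$, the algebra and the multiplicity space are one-dimensional.
\item If $\xi_a$ is a single block, use Proposition~\ref{p:reg}.
\item If $a$ is special, use Lemma~\ref{l:one}.
\end{itemize}
The same statements show that $\RR^E_\bmu$ is Frobenius. It acts faithfully on
$\gr H$, so $\RR^E_\bmu\simeq\gr\Oo^E_{K,\bmu}$. Lifting a generator of $\gr H$, we
see that $H$ is free of rank one over $\Oo^E_{K,\bmu}$. For each local summand $R$
of this algebra, the associated graded space of its socle lies in the socle of
$\gr R$. So $R$ is Frobenius. This proves (i).

Given $\bmu$, choose $E$ with $\nu^a=(\mu^a)^\circ$ for all special $a$. Then
$\RR^E_\bmu=\RR_\bmu$, and hence
$\dim\Oo_{K,\bmu}\le\dim\RR_\bmu=\dim\Oo^E_{K,\bmu}$. Thus
$\Oo_{K,\bmu}=\Oo^E_{K,\bmu}$, and (ii) follows from (i).
\end{proof}

For $K$ with distinct eigenvalues, $Q$ is the diagonal torus, and part (i) concerns
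the weight subspaces treated in \cite{MTV1}.

\section{Non-admissible matrices}\label{s:neg}
In this section $k=1$, $b_1=0$ and $M=L_\la$. Adding a scalar to $K$ does not change
the Bethe algebra.

\subsection{Auxiliary lemmas}
\begin{lem}\label{l:res}
Let $V=V'\oplus V''$ and $K=K'\oplus K''$. Then $M'=L_\la(V')$ is invariant under
$\B_K(M)$, which acts on it as $\B_{K'}(M')$. If $K'$ and $K''$ have no common
eigenvalues, then $\B_{K'}(M')$ is a direct summand of the algebra $\B_K(M)$.
\end{lem}
\begin{proof}
Put the basis of $V''$ last. The operators $e_{ji}$ in the last rows of the
determinant kill $M'$. So $\D^K$ acts on $M'$ as $\D^{K'}\det(\der-K'')$, whose
coefficients generate the same algebra as those of $\D^{K'}$. If there are no common
eigenvalues, the projection onto $V'$ is a polynomial in $K$. Its action on $M$ is
diagonalizable, lies in $\B_K(M)$, and has $M'$ as an eigenspace.
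\end{proof}

\begin{lem}\label{l:deg1}
Let $d\ge3$ and let $\xi\in\gl_d$ be nilpotent. The component of degree one of
$\A_\xi(\la)$ is
\[
\A_1=\{\varphi(\xi):\varphi\in\Hom_{GL_d}(\mathfrak{sl}_d,\End L_\la)\}.
\]
Its dimension is at most the number $\delta$ of indices $i<d$ with
$\la_i>\la_{i+1}$.
\end{lem}
\begin{proof}
By the Pieri rule, this space of equivariant maps has dimension $\delta$. The maps
$y_{jp}$ with $j+p=d-1$ belong to it. By Lemma~\ref{l:one}, their values at a
nilpotent matrix of rank one span a space of dimension $\delta$. So they span all
the equivariant maps.
\end{proof}

\subsection{Necessity of admissibility}
\begin{thm}\label{t:sharp}
Suppose that $K$ is not admissible.
\begin{enumerate}
\item[(i)] For some $\la$ and $E$, neither $\Hom_Q(E,L_\la)$ nor its dual is cyclic
over the Bethe algebra.
\item[(ii)] For some $\la$, the algebra $\B_K(L_\la)$ is not Frobenius.
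\end{enumerate}
\end{thm}
\begin{proof}
There is an eigenvalue, say $0$, with at least two Jordan blocks, whose two largest
sizes $m\ge m'$ satisfy $m\ge3$ or $m=m'=2$.

(i) Let $V'$ be the sum of these two blocks. Every multiplicity space of
$L_\la(V')$ is also a multiplicity space of $L_\la(V)$, as one sees by realizing
both as spaces of highest weight vectors. By Lemma~\ref{l:res} we may therefore
assume that $V=V'$ and $K=\xi$.

Let $H$ be a multiplicity space whose component of lowest degree is a line. If the
next component has dimension greater than $\dim\A_1$, then $H$ is not cyclic. The
graded dimension of $H$ is symmetric, because $\xi$ lies in an
$\mathfrak{sl}_2$-triple commuting with $Q$. So in this case $H^*$ is not cyclic
either.

Let $m\ge3$ and $\la=(2,2)$, so that $\dim\A_1=1$. The subspace of $T$-weight
$(3,1)$ is $L_{(2,1)}(J_m)\otimes J_{m'}$. Its lowest degree is $1$, and it has
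dimension one there. In degree $2$ it has dimension $2$ if $m'=1$, and $3$
otherwise. If $m>m'$, this subspace is the required $H$. If $m=m'$, it is the sum of
the multiplicity spaces of the $GL_2$-modules $L_{(3,1)}$ and $L_{(4,0)}$. The second
one is $L_{(2,2)}(J_m)$, which begins with a line in degree $2$. So the first one
begins with the dimensions $1,2$, as required.

Let $m=m'=2$ and $\la=(5,3,2,0)$, so that $\dim\A_1\le3$. By the
Littlewood--Richardson rule, the two lowest components of $L_\la$ are the
$GL_2$-modules
\[
L_{(5,3)}\otimes L_{(2,0)}\qquad\text{and}\qquad
(L_{(5,2)}\oplus L_{(4,3)})\otimes(L_{(3,0)}\oplus L_{(2,1)}).
\]
They contain $L_{(6,4)}$ once and four times, respectively. This proves (i).

(ii) By Lemma~\ref{l:res} we may assume that $K=\xi$ is nilpotent. Put
$\A=\A_\xi(\la)$.

Suppose that $m=m'$. Take $L_\la=\mathfrak{sl}_N\otimes\det$. By
Lemma~\ref{l:deg1}, the algebra $\A$ contains $\operatorname{ad}\xi$ and the
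operator $\ell:X\mapsto\xi X-\tr(\xi X)/N$. By induction,
\[
\ell^rX=\xi^rX-\frac1N\sum_{i=1}^r\tr(\xi^iX)\,\xi^{r-i}.
\]
So the powers of exponent $2m-2$ of these two operators are nonzero multiples of
\[
X\mapsto\xi^{m-1}X\xi^{m-1}\qquad\text{and}\qquad
X\mapsto\tr(\xi^{m-1}X)\,\xi^{m-1}.
\]
The first has rank at least $4$ and the second has rank one, so they are linearly
independent. Both lie in the socle, since $2m-2$ is the largest possible degree.

Now let $m>m'$, so that $m\ge3$, and take $L_\la=\Lambda^2V$. The algebra $\A$
contains the actions of all powers of $\xi$. Hence it contains all symmetric
polynomials in $x_1=\xi\otimes1$ and $x_2=1\otimes\xi$. It preserves the $T$-weight
subspaces, which are the exterior squares of the blocks and the tensor products of
pairs of blocks.

Let $m'\le m-2$. The element $(x_1^m-x_2^m)/(x_1-x_2)$ kills $\Lambda^2J_m$, but not
$J_m\otimes J_{m'}$. The element $(x_1x_2)^{m'}$ kills all weight subspaces except
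$\Lambda^2J_m$, and is nonzero there. These elements generate two nonzero ideals
with zero intersection. This is impossible in a local Frobenius algebra.

Let $m'=m-1$. The top degree of $\A$ is $2m-3$, attained by $(x_1+x_2)^{2m-3}$ on
$J_m\otimes J_{m-1}$. On this subspace the elements $(x_1x_2)^{m-2}$ and
$(x_1x_2)^{m-3}(x_1^2+x_2^2)$ are linearly independent. So $\dim\A_{2m-4}\ge2$, while
$\dim\A_1=1$. The graded dimension of $\A$ is not symmetric, and hence $\A$ is not
Frobenius.
\end{proof}

\subsection{Failure of injectivity}
By Theorem~\ref{t:all}(ii), for a diagonalizable matrix the Bethe algebra has
dimension $\sum_\bmu\dim M^{\sing}_\bmu$. This number depends only on $M$ and on the
multiplicities of the eigenvalues. Suppose that $M=L_\la$, that $\la$ has at most
$30$ parts, and that there are two eigenvalues, both of multiplicity at least $30$.
Then this number is the sum of Littlewood--Richardson coefficients
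\[
g(\la)=\sum_{\kappa,\sigma}c^\la_{\kappa\sigma}.
\]

\begin{lem}\label{l:count}
Let $\xi\in\gl_d$ have square zero and rank at least $30$. For every large $n$ there
is a partition $\la$ of $n$ with at most $30$ parts such that
$\dim\A_\xi(\la)<g(\la)$.
\end{lem}
\begin{proof}
Let $\la$ be any partition of $n$ with at most $30$ parts. Over $\A_\xi(\la)$, the
operator $\D^\xi$ has solutions $f_i=u^{l_i}+\cdots$, where $l_i=\la_i+d-i$. Their
Wronskian is $u^n$ times an invertible series. By Cramer's rule, each coefficient of
$\D^\xi$ is, up to sign, a determinant divided by the Wronskian. This determinant is
formed by derivatives of the $f_i$ of distinct orders at most $d$. Each of its terms
vanishes to order at least
\[
\sum_{i\le30}\bigl(l_i-(d+1-i)\bigr)=n-30.
\]
Hence $y_{jp}=0$ for $j>30$. For $j\le30$, the relations \eqref{e:inf} give
$y_{jp}=0$ unless $p\ge d-2j$, that is, unless the weight is at most $j$.

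So $\A_\xi(\la)$ is generated by $31-h$ elements of each degree $h=1,\dots,30$, which
makes $465$ generators. The product of their degrees is $\Pi=1!\,2!\cdots30!$. The
standard degrees in $L_\la\subset(\C^d)^{\otimes n}$ lie between $0$ and $n$. Counting
monomials of degree at most $n$, we obtain, uniformly in $\la$,
\begin{equation}\label{e:up}
\dim\A_\xi(\la)\le(1+o(1))\,\frac{n^{465}}{465!\,\Pi}.
\end{equation}

On the other hand, Schur's identity \cite[I.5, Example 4]{Ma} gives
\[
G(t):=\sum_\la\dim L_\la(\C^{30})\,t^{|\la|}=(1-t)^{-30}(1-t^2)^{-435},
\]
and therefore $\sum_\la g(\la)\dim L_\la(\C^{30})\,t^{|\la|}=G(t)^2$. The ratio of
the coefficients of $t^n$ in $G^2$ and in $G$ is a weighted average of the numbers
$g(\la)$ with $|\la|=n$. The pole at $t=1$ has the highest order, so
\begin{equation}\label{e:low}
\max_{|\la|=n}g(\la)\ge(1+o(1))\,2^{-435}\,\frac{464!}{929!}\,n^{465}.
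\end{equation}
The ratio of the right-hand sides of \eqref{e:low} and \eqref{e:up} tends to
$\Pi\big/\bigl(2^{435}\binom{929}{464}\bigr)>\Pi/2^{1364}$. This exceeds $1$, because
$\log_2\Pi\approx1381.1$.
\end{proof}

\begin{thm}\label{t:drop}
Suppose that $K$ has at least $30$ Jordan blocks of size at least two with the same
eigenvalue $a$. Then $\tau_K$ is not injective for some $M=L_\la$.
\end{thm}
\begin{proof}
Consider the family $K(z)$ of Section~\ref{s:O}. Let $g$ be the dimension of
$\B_{K(z)}(M)$ for generic $z$. The coefficients of $\D^{K(z)}$ generate a
$\C[z]$-subalgebra $\mathcal C\subset\End M\otimes\C[z]$, which is a finitely
generated module of rank $g$. The type conditions and divisibility by \eqref{e:div}
hold over $\mathcal C$. So $\mathcal C/(z)\mathcal C$ is a quotient of $\Oo_K$, and
$\dim\Oo_K\ge g$.

It remains to choose $\la$ so that $\dim\B_K(M)<g$. Let $K_1=K(z)$, where $z$ is
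generic subject to $z_{a1}=z_{a2}$. The dimension of the algebra generated by a
family of matrices is lower semicontinuous, so $\dim\B_K(M)\le\dim\B_{K_1}(M)$. Let
$V'$ be the generalized eigenspace of $K_1$ with eigenvalue $a+z_{a1}$. The nilpotent
part of $K_1$ on $V'$ has square zero and rank $n_{a2}\ge30$. Choose $\la$ for it by
Lemma~\ref{l:count}.

Deform $K_1$ on $V'$ only, by the same construction, to a generic member $K_2$ of
the resulting family. It is diagonalizable and has the same multiplicities as a
generic $K(z)$, so $\dim\B_{K_2}(M)=g$. Write $M=L_\la(V')\oplus M''$, where $M''$ is
the sum of the other eigenspaces for the action of the projection onto $V'$. As in
Lemma~\ref{l:res}, both Bethe algebras are direct sums of their images on these two
subspaces. On $M''$ the dimension for $K_1$ is at most that for $K_2$, by
semicontinuity. On $L_\la(V')$ it is strictly smaller, by the choice of $\la$. Hence
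$\dim\B_{K_1}(M)<g$.
\end{proof}

We have not tried to optimize the constant $30$.

\section{Applications}\label{s:app}
Theorems~\ref{t:adm} and~\ref{t:sharp} combine into the following criterion.

\begin{cor}
For a matrix $K$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] The matrix $K$ is admissible.
\item[(ii)] For all $M$, the algebra $\B_K(M)$ is Frobenius.
\item[(iii)] For all $M$ and $E$, the space $\Hom_Q(E,M)$ is cyclic over $\B_K(M)$.
\item[(iv)] For all $M$ and $E$, the space $\Hom_Q(E,M)$ is the coregular
representation of a quotient of $\B_K(M)$. \qed
\end{enumerate}
\end{cor}

\begin{cor}
Let $K$ be admissible. The eigenspace of $\B_K(M)$ corresponding to a point of
$\Oo_{K,\bmu}$ is the direct sum of the irreducible $Q$-modules occurring in
$L_\bmu$, each taken once. Moreover,
\[
\dim\B_K(M)=\sum_\bmu\dim M^{\sing}_\bmu\,\prod_ad_a ,
\]
where $d_a=1$ if $\xi_a=0$, $d_a=\dim L_{\mu^a}$ if $\xi_a$ is a single block, and
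$d_a=\prod_{i<N_a}(\mu^a_i-\mu^a_{i+1}+1)$ if $\xi_a$ has rank one.
\end{cor}
\begin{proof}
The relations \eqref{e:E} lie in the nilradical. So if $E$ occurs in $L_\bmu$, then
$\Oo^E_{K,\bmu}$ has the same points as $\Oo_{K,\bmu}$. Each point gives one
eigenline in the coregular representation. The dimension formula follows from
Theorem~\ref{t:adm}(ii).
\end{proof}

\begin{rem}
For lower triangular $K$, the conjecture in \cite[Section 2.7]{L} predicts perfect
integrability of the subspace killed by all strictly upper triangular matrices
commuting with $K$. For $K=e_{31}\in\gl_3$ only the zero matrix is of this kind.
Since $\B_K(V)=\C[K]$ is two-dimensional, the prediction fails for $M=V$.
Theorem~\ref{t:all} provides a replacement that works for every $K$, and that agrees
with the conjecture for diagonal $K$.
\end{rem}

\end{document}
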